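\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newlist{tfae}{enumerate}{1}
\setlist[tfae,1]{label=(\roman*)}

\newcommand{\df}[1]{\emph{\textbf{#1}}}
\newcommand{\TOP}{\mathsf{Top}_0}
\newcommand{\CONTLAT}{\mathsf{ContLat}}
\newcommand{\POS}{\mathsf{Pos}}
\newcommand{\catX}{\mathsf{X}}
\newcommand{\catA}{\mathsf{A}}
\newcommand{\catD}{\mathsf{D}}
\newcommand{\mF}{\mathbb{F}}
\newcommand{\mT}{\mathbb{T}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\upc}{\mathord{\uparrow}}
\newcommand{\cote}{\mathord{\pitchfork}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\id}{id}

\title{Split algebras via infima of open sets}
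\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Hofmann and Sousa: for the filter monad on
T$_0$-spaces, the idempotent split completion of the Kleisli category consists
of the algebraic lattices whose compact elements form the dual of a frame. The
structure map of a continuous lattice has only one possible splitting, and both
implications are read off from the formula for it. We also give direct proofs of
the same authors' theorems on free algebras and on weighted colimits.
\end{abstract}

\maketitle

\section{Introduction}

Idempotents in the Kleisli category of a monad need not split. When they split
in the base category, the objects which have to be added are the retracts of
free algebras \cite{RW04}. For Kock-Z\"oberlein monads \cite{Koc95} these are
often familiar structures: the downset monad, for instance, leads to the
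completely distributive lattices. For the open filter monad $\mF$ on $\TOP$,
whose algebras are the continuous lattices \cite{Day75,Wyl81}, they are
identified in the concluding theorem of Hofmann and Sousa
\cite[Theorem~6.4]{HS17} as the algebraic lattices whose compact elements form
the dual of a frame. The purpose of this note is to simplify the proof of that
theorem.

We know of two earlier proofs. In \cite{HS17}, necessity is obtained from the
closure of algebraic lattices under limits, a lemma on adjunctions and the way
below relation, and a transfer of the distributive law from a free algebra;
sufficiency is a separate construction. A shorter route goes through duality.
Hofmann \cite{Hof13} embeds the Kleisli category into the dual of the category
of meet-semilattices, shows that a semilattice retract of a topology is a frame,
and constructs for each frame a space of whose topology it is a retract (compare
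\cite{BL70}). Comparing two idempotent split completions, he concludes that the
retracts of free algebras are the filter spaces of frames; see also
\cite[Proposition~5.2]{HN14}. The theorem then follows from the representation
of algebraic lattices by filters of semilattices \cite{HMS74}.

Our argument takes place in the given lattice $A$. It needs no duality,
representation theorem or transfer along a retraction, and it treats the two
implications at once. After fixing notation in Section~\ref{sec:background}, we
show in Section~\ref{sec:retracts} that a splitting of the structure map of $A$
can only be
\[
  a\longmapsto\Bigl\{U\text{ open}\Bigm|\bigwedge U\le a\Bigr\}.
\]
This map preserves directed suprema exactly when all $\bigwedge U$ are compact,
and the requirement that its values be filters is then the frame law. For
algebraic $A$, it is the map used for sufficiency in \cite{HS17}. Uniqueness of
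the splitting is a general feature of Kock-Z\"oberlein monads \cite{Koc95}, and
\cite{Hof13} describes it in terms of limit points. What we add is the
observation that the formula above is forced in \emph{every} continuous lattice,
so that it also yields necessity, algebraicity included.

Finally, Sections~\ref{sec:free} and~\ref{sec:colimits} contain direct proofs of
two general results of \cite{HS17}: the characterisation of free algebras, and
the existence of weighted colimits in the presence of a regular cogenerator.
These sections are independent of the main proof. The results of
\cite[Section~5]{HS17} on the Sierpi\'nski space are neither used nor reproved.

\section{Background on filters and continuous lattices}
\label{sec:background}

Here we collect the definitions behind the statement of the theorem. Our
terminology is that of \cite{GHK+03}.

\begin{definition}
Let $A$ be a complete lattice.
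\begin{enumerate}
\item A subset $U\subseteq A$ is \df{(Scott) open} if it is an upper set which
  meets every directed set whose supremum lies in $U$.
\item An element $k$ is \df{compact} if $\upc k$ is open. The poset $K(A)$ of
  compact elements is closed in $A$ under finite suprema, and $A$ is
  \df{algebraic} if each element is a directed supremum of compact ones.
\item $A$ is the \df{dual of a frame} if
  $a\vee\bigwedge S=\bigwedge_{s\in S}(a\vee s)$ for all $a\in A$ and
  $S\subseteq A$.
\end{enumerate}
\end{definition}

For a T$_0$-space $X$, we write $FX$ for the set of all filters on the lattice
$\Omega X$ of open sets, the improper filter included. Its topology is generated
by the sets $\{\ff\mid U\in\ff\}$ with $U\in\Omega X$. The specialisation order
of $FX$ is inclusion, so infima are intersections and directed suprema are
unions. This construction defines the \df{filter monad} $\mF=(F,m,e)$, where
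$e_X(x)$ is the filter of open neighbourhoods of $x$.

As in \cite{HS17}, we use the theorem of Day and Wyler \cite{Day75,Wyl81} to
identify $\TOP^{\mF}$ with $\CONTLAT$: the $\mF$-algebras are the continuous
lattices with their Scott topology, and the homomorphisms are the maps
preserving all infima and directed suprema.

The structure map $\alpha\colon FA\to A$ of an algebra is a homomorphism with
$\alpha\cdot e_A=\id_A$. Each $\ff\in FA$ is the directed union of the filters
$\bigcap_{a\in U}e_A(a)$ with $U\in\ff$, which gives the usual formula
\begin{equation}\label{eq:alpha}
  \alpha(\ff)=\bigvee\Bigl\{\bigwedge U\Bigm| U\in\ff\Bigr\}.
\end{equation}
This supremum is directed. In particular, for every $a\in A$,
\begin{equation}\label{eq:approx}
  a=\bigvee\Bigl\{\bigwedge U\Bigm| a\in U\in\Omega A\Bigr\}.
\end{equation}

\begin{remark}\label{rem:retract}
The Kleisli category $(\TOP)_{\mF}$ is equivalent to the full subcategory of
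free algebras in $\CONTLAT$. Idempotents split in $\CONTLAT$, since it has
equalisers. Hence the idempotent split completion of $(\TOP)_{\mF}$ is the full
subcategory of retracts of free algebras.

An algebra $A$ is such a retract if and only if $\alpha$ has a \df{splitting},
that is, a homomorphism $s\colon A\to FA$ with $\alpha\cdot s=\id_A$. Indeed, if
$r\colon FX\to A$ and $j\colon A\to FX$ are homomorphisms with $r\cdot j=\id_A$,
then $s=F(r\cdot e_X)\cdot j$ is a splitting, because
$\alpha\cdot Fr\cdot Fe_X=r\cdot m_X\cdot Fe_X=r$. The converse is immediate.
\end{remark}

\section{Retracts of filter spaces}
\label{sec:retracts}

Throughout this section $A$ is a continuous lattice. For $a\in A$, we put
\[
  t(a)=\Bigl\{U\in\Omega A\Bigm|\bigwedge U\le a\Bigr\}.
\]

\begin{lemma}\label{lem:forced}
If $s$ is a splitting of $\alpha$, then $s=t$.
\end{lemma}

\begin{proof}
By \eqref{eq:alpha}, each $a$ is the directed supremum of the elements
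$\bigwedge V$ with $V\in s(a)$. This gives $s(a)\subseteq t(a)$.

Now let $U$ be open. If $a\in U$, then $\bigwedge V\in U$ for some $V\in s(a)$;
hence $V\subseteq U$, and so $U\in s(a)$. Since $s$ preserves infima,
\[
  U\in\bigcap_{a\in U}s(a)=s\Bigl(\bigwedge U\Bigr).
\]
By monotonicity, $U\in s(b)$ whenever $\bigwedge U\le b$. Thus
$t(b)\subseteq s(b)$ for all $b$.
\end{proof}

\begin{theorem}\label{thm:main}
For a continuous lattice $A$, the following conditions are equivalent.
\begin{tfae}
\item $A$ is a retract in $\CONTLAT$ of a free algebra.
\item For all open sets $U$ and $V$, the element $\bigwedge U$ is compact and
  \[
    \bigwedge(U\cap V)=\Bigl(\bigwedge U\Bigr)\vee\Bigl(\bigwedge V\Bigr).
  \]
\item $A$ is algebraic and $K(A)$ is the dual of a frame.
\end{tfae}
Consequently, the idempotent split completion of $(\TOP)_{\mF}$ is the full
subcategory of $\CONTLAT$ defined by \textup{(iii)}.
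\end{theorem}

\begin{proof}
(i)$\iff$(ii). By Remark~\ref{rem:retract} and Lemma~\ref{lem:forced}, (i) holds
if and only if $t$ is a splitting. By definition $t$ sends infima to
intersections, and $\bigvee_{U\in t(a)}\bigwedge U=a$ by \eqref{eq:approx}. Two
requirements remain.
\begin{itemize}
\item \emph{$t$ sends directed suprema to unions.} This says that, for $U$ open
  and $D$ directed, $\bigwedge U\le\bigvee D$ if and only if $\bigwedge U\le d$
  for some $d\in D$. That is, every $\bigwedge U$ is compact.
\item \emph{Every $t(a)$ is a filter.} As $A\in t(a)$, this says that
  $U\cap V\in t(a)$ if and only if $U,V\in t(a)$. That is, $\bigwedge(U\cap V)$
  and $(\bigwedge U)\vee(\bigwedge V)$ lie below the same elements $a$, or
  equivalently, they are equal.
\end{itemize}

(ii)$\iff$(iii). By \eqref{eq:approx}, (ii) implies that $A$ is algebraic, so we
may assume this. The open sets are then precisely the sets $\upc S$ with
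$S\subseteq K(A)$. Since $\bigwedge\upc S=\bigwedge S$ and
$\upc S\cap\upc R=\upc\{k\vee l\mid k\in S,\ l\in R\}$, condition (ii) reads
\[
  \bigwedge S\in K(A)
  \qquad\text{and}\qquad
  \bigwedge_{k\in S,\,l\in R}(k\vee l)
  =\Bigl(\bigwedge S\Bigr)\vee\Bigl(\bigwedge R\Bigr),
\]
for all $S,R\subseteq K(A)$. Every element of $A$ is a supremum of compact ones,
so an infimum in $K(A)$ is also an infimum in $A$. Hence the first clause says
that $K(A)$ is complete. Given this, the second clause is the dual frame law in
$K(A)$: it gives that law when $S$ is a singleton, and it follows from that law
applied twice.
\end{proof}

\begin{remark}
In \cite{HS17} these algebras are also described by the existence of a
continuous right adjoint of $\alpha$, for the specialisation order. This agrees
with (i). By \eqref{eq:alpha}, $\alpha(\ff)\le a$ if and only if
$\ff\subseteq t(a)$, so a splitting is right adjoint to $\alpha$. Conversely, a
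continuous right adjoint preserves infima and directed suprema, and it is a
splitting because $\alpha$ is surjective.
\end{remark}

\section{Recognising free algebras}
\label{sec:free}

We now consider a Kock-Z\"oberlein monad $\mT=(T,m,e)$ on an order-enriched
category $\catX$. Thus $T$ preserves the order on hom-sets,
$Te_X\dashv m_X\dashv e_{TX}$ for all $X$, and every algebra structure
$\alpha\colon TX\to X$ is left adjoint to $e_X$ (see \cite{Koc95}). An algebra is
\df{split} if $\alpha$ has a left adjoint. A morphism $f$ is \df{$\mT$-dense} if
its image in the Kleisli category has a right adjoint, that is, if $Tf$ has a
right adjoint in $\catX^{\mT}$.

The next result is \cite[Theorem~3.18]{HS17}, proved there by means of Cauchy
completeness and the idempotent split completion. Both can be replaced by the
identity \eqref{eq:tq} below, which we take from Barr's argument for monads on
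sets \cite{Bar69}, as presented in \cite[Section~3]{Jac13}.

\begin{theorem}
Suppose that $\catX$ has equalisers and that $Tf$ is a monomorphism for every
regular monomorphism $f$. Let $X$ be a split algebra, with
$t\dashv\alpha\dashv e_X$, and let $i\colon E\to X$ be the equaliser of $t$ and
$e_X$. Then $X$ is isomorphic to a free algebra if and only if $i$ is
$\mT$-dense and $q=\alpha\cdot Ti$ is an epimorphism in $\catX$.
\end{theorem}

\begin{proof}
Both $t\cdot\alpha$ and $m_X\cdot Tt$ are left adjoint to
$e_X\cdot\alpha=T\alpha\cdot e_{TX}$, so they coincide. Hence $t$ is a
homomorphism, and
\begin{equation}\label{eq:tq}
  t\cdot q=m_X\cdot T(t\cdot i)=m_X\cdot T(e_X\cdot i)=Ti.
\end{equation}
Since $Ti$ is a monomorphism, so is the homomorphism $q\colon TE\to X$.

If $Ti\dashv g$, then $Ti\cdot g\cdot Ti=Ti$, and therefore
$g\cdot t\cdot q=g\cdot Ti=\id_{TE}$. If $q$ is also an epimorphism, it is
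invertible, and $X\cong TE$ as algebras.

Conversely, we may suppose that $X=TY$ and $\alpha=m_Y$, so that $t=Te_Y$. By
naturality $e_Y$ equalises $t$ and $e_X$; write $e_Y=i\cdot h$. Then
$q\cdot Th=m_Y\cdot Te_Y=\id_X$, so the monomorphism $q$ is invertible. By
\eqref{eq:tq}, $Ti$ is left adjoint to the homomorphism $q^{-1}\cdot\alpha$.
\end{proof}

\section{Colimits from a regular cogenerator}
\label{sec:colimits}

Let $\catA$ be an order-enriched category with weighted limits \cite{Kel82}, and
fix an object $S$. For a poset $I$, we denote the cotensor product by
$\cote(I,S)$ and its projections by $\pi_x$, $x\in I$. For an object $B$, put
$\hat B=\cote(\catA(B,S),S)$ and define $n_B\colon B\to\hat B$ by
$\pi_f\cdot n_B=f$. The object $S$ is a \df{regular cogenerator} if each $n_B$
is the equaliser of the pair
\[
  n_{\hat B},\,\beta\colon\hat B\longrightarrow\cote(\catA(\hat B,S),S),
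  \qquad\text{where }\pi_g\cdot\beta=\pi_{g\cdot n_B}.
\]

The following is \cite[Theorem~4.5]{HS17}; for ordinary categories, see
\cite{AHR89}. The proof in \cite{HS17} passes through an Eilenberg--Moore
category over $\POS$. We use instead the classical solution set method, in the
form of Freyd's theorem \cite[V.6, Theorem~1]{Mac98}: a complete, locally small
category has an initial object provided that some object admits a morphism to
every object.

\begin{theorem}
If $S$ is a regular cogenerator, then $\catA$ has weighted colimits.
\end{theorem}

\begin{proof}
Given a small diagram $D\colon\catD\to\catA$ and a weight
$W\colon\catD^{\op}\to\POS$, let
\[
  PB=\POS^{\catD^{\op}}(W,\catA(D-,B))
\]
be the poset of weighted cocones with vertex $B$. The functor
$P\colon\catA\to\POS$ preserves weighted limits, and we have to represent it. We
write $f\cdot x$ for $Pf(x)$.

Put $C_0=\cote(PS,S)$, and let $u\in PC_0$ be determined by $\pi_x\cdot u=x$ for
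all $x\in PS$. Let $j\colon C\to C_0$ be the joint equaliser of the set of all
pairs $f,g\colon C_0\to S$ with $f\cdot u=g\cdot u$. Then $u=j\cdot v$ for some
$v\in PC$.

We claim that every $x\in PB$ has the form $h\cdot v$. Define
$k\colon C_0\to\hat B$ by $\pi_f\cdot k=\pi_{f\cdot x}$, so that
$k\cdot u=n_B\cdot x$. The morphisms $n_{\hat B}\cdot k$ and $\beta\cdot k$ then
agree on $u$. Hence so do their composites with each projection to $S$, and
therefore $n_{\hat B}\cdot k\cdot j=\beta\cdot k\cdot j$. It follows that
$k\cdot j=n_B\cdot h$ for some $h\colon C\to B$. Now
$n_B\cdot h\cdot v=n_B\cdot x$ and $Pn_B$ is injective, so $h\cdot v=x$.

The category of pairs $(B,x)$ with $x\in PB$ is complete and locally small, so
by the claim it has an initial object $(L,w)$. Thus $h\mapsto h\cdot w$ is a
natural monotone bijection $\catA(L,B)\to PB$. It also reflects the order. If
$h\cdot w\le h'\cdot w$, then $w$ factors through the inserter $i$ of $(h,h')$.
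By initiality $i$ is a split epimorphism, and so $h\cdot i\le h'\cdot i$ gives
$h\le h'$.
\end{proof}

\end{document}
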